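# Pump-Probe Spectroscopy of Trapped Bose Polarons: Orthogonality Catastrophe without Thermalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time fate of bosonic or fermionic impurities injected into a harmonically trapped one-dimensional Bose gas with contact interactions. It has been proposed, on the basis of simulations, that strongly repulsive impurities relax to a Gibbs state of their effective potential whatever the size of the bath. We prove that this fails in the thermodynamic limit in which the proposal was formulated. For every nonzero coupling, the infinite-time average of the impurity state stays a finite distance from all Gibbs states. For all but countably many couplings the impurities never exchange energy with the bath, and for one impurity we obtain the probe spectrum uniformly in the dark time. The temporal orthogonality catastrophe does survive. In the Thomas-Fermi limit it sets in exactly at $g_{BI}/g_{BB}=m_I/m_B$.

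## I. Introduction

Radiofrequency pulses can create an impurity in a quantum gas and interrogate it after a controlled delay. Mistakidis, Katsimiga, Koutentakis, Busch and Schmelcher [1] proposed such a pump-probe spectroscopy (PPS) for a trapped one-dimensional condensate, and pump-probe ejection spectra of Bose polarons have since been measured [2].

The simulations of Ref. [1], with up to 100 bath atoms, led to two conclusions. First, for $g_{BI}>g_{BB}$ the polaron is destroyed by a temporal orthogonality catastrophe (TOC). Second, the impurities then reach a Gibbs state of an effective potential. This was attributed to eigenstate thermalization [3] and reported to be independent of the bath size. The effective potential and its inversion at the miscibility threshold were introduced as an approximation in Ref. [4]. Later studies of the TOC [5,6] also rest on simulations and approximate models.

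Existing rigorous results do not decide the second claim. Effective polaron models have been derived from the many-body problem, with a stronger scaling of the impurity coupling, but they control the dynamics only on bounded time intervals [7–10]. Bogoliubov dynamics has been justified for all times when excitations disperse [11]. For a confined gas, a recent error bound grows linearly in time [12].

Here we take the infinite-time average first, and then the thermodynamic limit of Ref. [1]. The order matters, because a weak coupling to a bath usually delays thermalization without preventing it. Our main result, Theorem 4, excludes thermalization for every nonzero coupling, mass ratio and impurity number, and for both statistics.

Away from impurity-phonon resonances, the reason is that the eigenstates are weakly entangled, an obstruction identified in general terms in Ref. [13]. At resonances this argument is unavailable. There we show that a complex singularity of the condensate profile forces a high-energy tail that no temperature can reproduce. We also prove the first claim of Ref. [1] in a sharp, mass-dependent form.

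Section II defines the model. Section III treats the PPS signal and the TOC, Sec. IV the energy transfer, and Sec. V thermalization. Section VI states the scope of the results. The technical proofs are in Appendices A–E.

## II. Model Setup

We set $\hbar=m_B=\omega=k_B=1$. There are $N$ bath bosons and a fixed number $n$ of impurities of mass $m$, which are identical bosons or fermions with no direct interaction. When all impurities are in the interacting spin state $\uparrow$,

$$
H=H_B+\sum_{i=1}^n h_I(y_i)+g_{BI}\sum_{i,j}\delta(x_j-y_i),\qquad h_I=\frac{p^2}{2m}+\frac{my^2}{2},
$$

$$
H_B=\sum_{j=1}^N\frac{p_j^2+x_j^2}{2}+g_{BB}\sum_{j<k}\delta(x_j-x_k).
$$

The thermodynamic limit of Ref. [1] is $N\to\infty$ at fixed

$$
\lambda=(N-1)g_{BB}>0,\qquad \eta=g_{BI}/g_{BB}\in\mathbb R,
$$

where we write $N-1$ in place of $N$ for convenience. Constants $c,C>0$ may depend on $\lambda,\eta,m,n$, but never on $N$ or on time.

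Let $u$ be the normalized Gross-Pitaevskii ground state,

$$
\Big(\frac{p^2+x^2}{2}+U\Big)u=\mu u,\qquad U=\lambda u^2. \tag{1}
$$

It is smooth, positive, even and nonincreasing in $|x|$. The effective Hamiltonian is

$$
H_{\rm eff}=\sum_i h(y_i),\qquad h=h_I+\eta U.
$$

The eigenfunctions $\psi_k$ of $h$, $k\ge0$, have parity $(-1)^k$ and simple eigenvalues $\epsilon_k=k+O(1)$. Those of $h_I$ are denoted by $\phi_k$. We write $E$ for the eigenvalues of $H_{\rm eff}$, $E_0$ for the lowest, and $P_E$ for the eigenprojections.

Let $\Phi_0$ be the exact ground state of $H_B$, with energy $E_B$, and put $K=H_B-E_B$. After dropping a constant,

$$
H=L+W,\qquad L=K+H_{\rm eff}-E_0+1,
$$

$$
W=\sum_i\Big[g_{BI}\sum_j\delta(x_j-y_i)-\eta U(y_i)\Big].
$$

**Proposition 1.**

(i) As quadratic forms, $\pm W\le\kappa(K+1)\le\kappa L$, with $\kappa=CN^{-1/2}$.

(ii) The eigenvalues of $K$ converge, with multiplicity, to those of a free phonon Hamiltonian. Its spectrum $\mathcal B$ is discrete and independent of $\eta$. Its ground level $0$ is simple, and it has at most $e^{C\sqrt E}$ states below any $E\ge1$.

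(iii) Let $s=E-E_0+1+B$, with $B\in\mathcal B$, be a limiting level of $L$, of total multiplicity $d_s$. For large $N$, the spectral projections $\Pi_s^0$ of $L$ and $\Pi_s$ of $H$ onto a small fixed interval around $s$ have rank $d_s$, and $\|\Pi_s-\Pi_s^0\|\le C_sN^{-1/2}$.

The proof is given in Appendices A and B.

## III. Pump-Probe Signal

Initially the impurities occupy the ground state $\chi_0$ of $\sum_i h_I(y_i)$ in the noninteracting spin state $\downarrow$. A pump pulse transfers them to $\uparrow$, and the state is projected onto that spin. After a dark time $t_d$, a probe pulse transfers them back.

All finite times are controlled by one estimate. Take $\kappa\le1/2$. Energy conservation and Proposition 1(i) give $\langle L\rangle_t\le3\langle L\rangle_0$. The overlap of $e^{-itL}\Psi$ with $e^{-itH}\Psi$ therefore changes at a rate of at most $\sqrt3\,\kappa\langle L\rangle_0$, so

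$$
\|e^{-itH}\Psi-e^{-itL}\Psi\|^2\le4\kappa|t|\,\langle\Psi,L\Psi\rangle. \tag{2}
$$

The same proof applies during a pulse of Rabi frequency $\Omega$ and detuning $\Delta$, with $h$ replaced by

$$
h_{\rm rf}=h_I+\eta U|\!\uparrow\rangle\langle\uparrow\!|+\frac{\Omega}{2}\sigma_x-\frac{\Delta}{2}\sigma_z.
$$

A pump with nonzero transfer amplitude thus prepares $\Phi_0\otimes\chi$ up to $o(1)$ in norm, where $\chi$ has the parity of $\chi_0$. An instantaneous $\pi$ pulse gives $\chi=\chi_0$, which we call the sudden quench. We define

$$
w_E=\|P_E\chi\|^2,\qquad Z=w_{E_0}.
$$

For the sudden quench, $Z$ is the polaron residue.

### A. Short-time dynamics and orthogonality catastrophe

For the sudden quench, let $S_N(t)=\langle\Psi(0),\Psi(t)\rangle$, and let $\mathcal C_N$ be the infinite-time average of $|S_N|^2$. We identify the TOC with the vanishing of this average. Put $\nu^2=1-\eta/m$, and let $\theta=n/2$ for bosons and $\theta=n^2/2$ for fermions.

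**Theorem 1.** For every $\eta$ and $t$,

$$
\lim_{\lambda\to\infty}\lim_{N\to\infty}|S_N(t)|^2=\Big[1+\frac{\eta^2}{4m^2}\,\frac{\sin^2\nu t}{\nu^2}\Big]^{-\theta}, \tag{3}
$$

with the right side continued analytically to $\nu^2\le0$. Moreover,

$$
\lim_{\lambda\to\infty}\limsup_{N\to\infty}\mathcal C_N=0\qquad(\eta\ge m),
$$

$$
\liminf_{\lambda\to\infty}\liminf_{N\to\infty}\mathcal C_N\ge\Big(\frac{2\sqrt\nu}{1+\nu}\Big)^{4\theta}>0\qquad(\eta<m).
$$

*Proof.* $\mathcal C_N$ is the sum of the squared spectral weights of $\Psi(0)$ with respect to $H$. By Proposition 1(iii), the total weight near $s=E-E_0+1$ tends to $w_E$, and these limits sum to one. The lowest cluster has rank one. Hence

$$
Z^2\le\liminf_N\mathcal C_N\le\limsup_N\mathcal C_N\le\sum_Ew_E^2\le\max_Ew_E.
$$

By Eq. (2), $|S_N(t)|\to|\langle\chi_0,e^{-itH_{\rm eff}}\chi_0\rangle|$. Appendix E computes the limit of this overlap as $\lambda\to\infty$. It also shows that $\max_Ew_E\to0$ for $\eta\ge m$, and that $Z\to[2\sqrt\nu/(1+\nu)]^{2\theta}$ for $\eta<m$. ∎

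The frequency $\nu$ is the one found approximately in Ref. [4] for equal masses. Theorem 1 shows that its zero is the exact threshold for the infinite-time many-body signal, whatever the impurity number and statistics.

### B. Long-time dynamics

We call $\eta$ *resonant* if

$$
E-E'=B-B'\neq0
$$

for some eigenvalues $E,E'$ of $H_{\rm eff}$ and some $B,B'\in\mathcal B$. Appendix C shows that for each $\lambda,m,n$ only countably many $\eta$ are resonant.

**Theorem 2.** Let $\eta$ be nonresonant and $\Psi(0)=\Phi_0\otimes\chi$. There are normalized impurity states $\chi_N(t)$ such that

$$
\sup_{t\in\mathbb R}\|\Psi(t)-\Phi_0\otimes\chi_N(t)\|\to0.
$$

For $n=1$, up to a global phase,

$$
\chi_N(t)=\sum_k\langle\psi_k,\chi\rangle\,e^{-i\epsilon_k^{(N)}t}\psi_k,\qquad \epsilon_k^{(N)}\to\epsilon_k.
$$

*Proof.* By unitarity, truncating $\chi$ to finitely many eigenspaces causes an arbitrarily small error that is independent of time. It therefore suffices to treat $\Xi=\Phi_0\otimes P_E\chi$.

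Let $s=E-E_0+1$. Nonresonance and the simplicity of the phonon vacuum imply that, for large $N$, the range of $\Pi_s^0$ is $\Phi_0\otimes\operatorname{Ran}P_E$. Since $\Pi_s$ commutes with $H$,

$$
e^{-itH}\Xi=\Pi_s^0e^{-itH}\Xi+O(N^{-1/2})
$$

uniformly in $t$. For $n=1$ the projection $\Pi_s$ has rank one, and the corresponding eigenvalue of $H$ supplies the phase. ∎

Now apply a probe of duration $\tau$. Put $M_\Delta=A^\dagger A$, where $A=\langle\downarrow|e^{-i\tau h_{\rm rf}}|\uparrow\rangle$. Since $\langle L\rangle$ stays bounded, Eq. (2) applies to the probe uniformly in $t_d$. For one impurity,

$$
\sup_{t_d}\big|\langle N_\downarrow(t_d)\rangle-\langle\chi_N(t_d),M_\Delta\chi_N(t_d)\rangle\big|\to0.
$$

The $\epsilon_k$ are distinct, so averaging over the dark time gives

$$
\lim_{N\to\infty}\overline{\langle N_\downarrow\rangle}=\sum_{k\ {\rm even}}p_k\langle\psi_k,M_\Delta\psi_k\rangle,\qquad p_k=|\langle\psi_k,\chi\rangle|^2. \tag{4}
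$$

For a weak probe, Eq. (4) consists of lines at $\Delta=\epsilon_k-l-\tfrac12$ with strengths $p_k|\langle\phi_l,\psi_k\rangle|^2$, where $k$ and $l$ are both even. A Gibbs state at $T>0$ would also show lines with $k$ and $l$ odd.

For one impurity at nonresonant coupling, Theorem 2 also gives $\mathcal C_N\to\sum_kp_k^2$. For $\eta<m$, Appendix E yields

$$
\lim_{\lambda\to\infty}\sum_kp_k^2=\frac{1}{\operatorname{AGM}\big(1,\frac{\nu+1/\nu}{2}\big)}, \tag{5}
$$

where AGM is the arithmetic-geometric mean. At the threshold this vanishes as $(4\nu/\pi)\ln(2/\nu)$.

## IV. Impurity-Bath Energy Transfer

The decoupling does not require the bath to start in its ground state.

**Theorem 3.** Let $\eta$ be nonresonant. For every cutoff $\Lambda$, all large $N$ and every function $f$ with $|f|\le1$,

$$
\sup_t\Big\|\big[e^{itH}f(H_{\rm eff})e^{-itH}-f(H_{\rm eff})\big]\,\mathbb 1(L\le\Lambda)\Big\|\le C_\Lambda N^{-1/2}.
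$$

Consequently, for initial states with bounded $\langle L\rangle$, the distribution of $H_{\rm eff}$ changes by $o(1)$ in total variation, uniformly in time. This includes a bath at any fixed temperature.

*Proof.* By nonresonance, each limiting level $s$ determines a single impurity energy $E(s)$. Thus $f(H_{\rm eff})\Pi_s^0=f(E(s))\Pi_s^0$. In $e^{itH}f(H_{\rm eff})e^{-itH}\Pi_s^0$, replace $\Pi_s^0$ by $\Pi_s$, commute it through the propagator, and replace it back. The result is $f(E(s))\Pi_s^0+O(N^{-1/2})$. Finitely many $\Pi_s^0$ cover the range of $\mathbb 1(L\le\Lambda)$, which proves the bound.

The initial weight above the cutoff is at most $\langle L\rangle/\Lambda$. Letting $N\to\infty$ and then $\Lambda\to\infty$ gives the second statement. Appendix A shows that $\langle K\rangle$ is bounded at fixed temperature. ∎

The same projections show that every eigenstate of bounded excitation energy is within $O(N^{-1/2})$ of a state with a sharp impurity energy. For $n=1$ the impurity occupies one orbital $\psi_k$, whereas eigenstate thermalization would require a mixture of orbitals.

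## V. Characterization of the Long-Time State

Let $\varrho_N(t)$ be the reduced state of the $n$ impurities after the sudden quench, and $\bar\varrho_N$ its infinite-time average. The proposal of Ref. [1] is that $\bar\varrho_N$ has the form

$$
\varrho_T=e^{-H_{\rm eff}/T}\big/\operatorname{Tr}e^{-H_{\rm eff}/T}.
$$

There the effective potential is built from the time-averaged bath density. By Appendix B, that potential differs from $\eta U$ by $O(N^{-1/2})$, uniformly in space. Since $H_{\rm eff}$ has a simple, gapped ground state, the two Gibbs states agree up to $o(1)$, uniformly in $T$.

**Theorem 4.** Let $\operatorname{dist}$ denote the trace distance, and let $\lambda,m>0$ and $n\ge1$ be arbitrary.

(a) For every $\eta\ne0$,

$$
\liminf_{N\to\infty}\ \inf_{T\ge0}\operatorname{dist}(\bar\varrho_N,\varrho_T)>0.
$$

(b) For nonresonant $\eta$,

$$
\liminf_{N\to\infty}\ \inf_{t\in\mathbb R}\ \inf_{T\ge0}\operatorname{dist}(\varrho_N(t),\varrho_T)\ge\frac{1-Z}{n+1}.
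$$

The bound in (b) also holds for $\bar\varrho_N$, and for a pump of finite duration.

*Proof of (a).* Fix $E$ with $w_E>0$. Put $\chi_E=P_E\chi_0/\sqrt{w_E}$, $\Xi=\Phi_0\otimes\chi_E$ and $s=E-E_0+1$. Since $\Pi_s^0\Psi(0)=\sqrt{w_E}\,\Xi$, Proposition 1(iii) gives, uniformly in $t$,

$$
\langle\Xi,\Psi(t)\rangle=\sqrt{w_E}\,\langle\Xi,e^{-itH}\Pi_s\Xi\rangle+O(N^{-1/2}).
$$

The last matrix element is a sum of at most $d_s$ oscillating exponentials. Their coefficients are nonnegative and add up to $1-o(1)$, so its mean square is at least $(1-o(1))/d_s$. Therefore

$$
\liminf_N\,\langle\chi_E,\bar\varrho_N\chi_E\rangle\ge q_E:=w_E/d_s. \tag{6}
$$

By Proposition 1(ii), $d_s\le e^{C\sqrt E}$ for large $E$, however many resonances occur. Appendix D proves that, for $\eta\neq0$, $w_E\ge e^{-C\sqrt E}$ along an unbounded sequence of energies. Along this sequence,

$$
q_E\ge e^{-C\sqrt E},\qquad\text{whereas}\qquad\langle\chi_E,\varrho_T\chi_E\rangle\le e^{-(E-E_0)/T}. \tag{7}
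$$

Choose one $E$ with $q_E>0$. The Gibbs probability of $\chi_E$ tends to zero as $T\to\infty$, so it is below $q_E/2$ for all $T$ above some $T_1$. By Eq. (7), there is an $E'$ for which the Gibbs probability of $\chi_{E'}$ is below $q_{E'}/2$ for all $T\le T_1$. The limit inferior in (a) is then at least $\min(q_E,q_{E'})/2$. ∎

*Proof of (b).* Let $O$ project onto the impurity states whose parity is opposite to that of the ground state of $H_{\rm eff}$. The initial impurity state has the ground-state parity, $\Phi_0$ is even, and total parity is conserved. Theorems 2 and 3 then give, uniformly in $t$,

$$
\operatorname{Tr}O\varrho_N(t)=o(1),\qquad\operatorname{Tr}P_{E_0}\varrho_N(t)=Z+o(1).
$$

Put $a=\operatorname{Tr}O\varrho_T$ and $b=\operatorname{Tr}P_{E_0}\varrho_T$. In any excited configuration, one particle can be lowered by one level. This flips the parity and does not decrease the Gibbs weight. Each resulting configuration has at most $n$ preimages. Hence $1-a-b\le na$, that is, $a\ge(1-b)/(n+1)$.

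Testing with the projections $O$ and $O+P_{E_0}$ gives

$$
\operatorname{dist}\ge a+\max(b-Z,0)-o(1)\ge\frac{1-Z}{n+1}-o(1).
$$

Both tests are linear in the state, so they also apply to the time average. ∎

Part (a) covers the couplings of Ref. [1], $\lambda\approx50$ and $\eta=3$, without requiring us to know whether they are resonant. In the TOC regime $Z\to0$ as $\lambda\to\infty$, so the bound in (b) approaches $1/2$ for one impurity.

## VI. Conclusions

In the thermodynamic limit of Ref. [1], the trapped Bose polaron does not thermalize at any nonzero coupling. For all but countably many couplings, the impurities remain unentangled with the bath and keep their energy distribution forever. The TOC nevertheless occurs in the Thomas-Fermi regime, with the sharp threshold $g_{BI}/g_{BB}=m_I/m_B$.

These theorems are asymptotic in $N$, with constants that depend on $\lambda$. They do not contradict the energy transfer simulated at $N=100$. They show that the thermalization inferred from it cannot be independent of the bath size. Direct impurity interactions, and the different limit $N\to\infty$ at fixed $g_{BB}$, are not covered.

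For $N=100$ we offer only an estimate. The quench of Ref. [1] leaves the system at most about $26.7\,\hbar\omega$ above its ground state, as read off from the pump resonance. Take the hydrodynamic phonon frequencies $\omega\sqrt{k(k+1)/2}$ [14] and the fitted temperature $8.45\,\hbar\omega$. The four modes $k=2,\dots,5$ alone would then hold about $28.5\,\hbar\omega$. This suggests that the fitted temperature is not shared with the bath even at that size.

## Appendix A: Low-energy spectrum of the bath

We adapt the excitation-space method of Refs. [15,16] to contact interactions.

**Notation.** Write $g=g_{BB}$, $P=|u\rangle\langle u|$, $Q=1-P$ and $D=(p^2+x^2)/2+U-\mu$. Then $Du=0$. On $u^\perp$, $D$ has real eigenfunctions $f_a$, $a\ge1$, with eigenvalues $e_a\ge\gamma>0$. Since also $e_a\ge a+\tfrac12-\mu$, we have $e_a\ge ca$.

Let $b_0$ and $b_a$ annihilate $u$ and $f_a$, and put

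$$
\mathcal D=\sum_jD_j=\sum_{a\ge1}e_ab_a^\dagger b_a,\qquad\mathcal N=\sum_{a\ge1}b_a^\dagger b_a\le\mathcal D/\gamma.
$$

From $|f(x)|^2\le\|f\|\|f'\|$ and $p^2\le2(D+\mu)$ we get $|f(x)|^2\le G\langle f,Df\rangle$ for $f\perp u$, with a constant $G$. Equivalently,

$$
\sum_af_a(x)^2/e_a\le G. \tag{A1}
$$

In particular $D^{-1/2}Qu$ is Hilbert-Schmidt, where $u$ acts by multiplication.

For an even interaction $V$, define

$$
\tilde V(x,x')=V(x-x')-(V*u^2)(x)-(V*u^2)(x')+\langle u^2,V*u^2\rangle.
$$

With $e_{\rm GP}=\mu-\frac\lambda2\int u^4$, one has exactly

$$
A_N:=H_B-Ne_{\rm GP}=\mathcal D+g\sum_{j<k}\tilde\delta(x_j,x_k).
$$

By construction $P_1\tilde VP_1=P_2\tilde VP_2=0$. Hence, with $Y=1-P_1P_2$,

$$
\tilde V=Y\tilde VY+(Q_1Q_2VP_1P_2+\text{h.c.}). \tag{A2}
$$

**Two estimates.** Suppose $\pm\tilde V\le\alpha(D_1+D_2+1)$. Since $Y\le(D_1+D_2)/\gamma$, the first term of (A2) obeys

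$$
\pm g\sum_{j<k}(Y\tilde VY)_{jk}\le\alpha\lambda(1+1/\gamma)\,\mathcal D. \tag{A3}
$$

The second term sums to $\frac g2\sum_{ab}(J_V)_{ab}\,b_a^\dagger b_b^\dagger b_0^2+\text{h.c.}$, where $J_V=Qu\hat V(p)uQ$. Apply Cauchy-Schwarz in the index $a$, with weights $e_a$. The expectation in $\Psi$ is bounded in modulus by

$$
gN\,\|D^{-1/2}J_V\|_{\rm HS}\,\|\mathcal D^{1/2}\Psi\|\,\|(\mathcal N+1)^{1/2}\Psi\|. \tag{A4}
$$

For $V=\delta$, these estimates give $\pm A_N\le C(\mathcal D+1)$.

**Lower bound.** Split $\delta=\delta_\ell+r$, where $\delta_\ell$ is a normalized Gaussian of width $\ell$. The kernel $\tilde\delta_\ell$ is positive semidefinite and is at most $4\delta_\ell(0)$ on the diagonal. Therefore

$$
g\sum_{j<k}\tilde\delta_\ell(x_j,x_k)\ge-2gN\delta_\ell(0)\ge-4\lambda\delta_\ell(0).
$$

For the remainder $r$, the inequality

$$
\big||f(x)|^2-|f(x')|^2\big|\le2\|f\|_\infty\|f'\|\,|x-x'|^{1/2}
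$$

allows $\alpha=C\sqrt\ell$ in (A3). Also, $\hat r(p)=1-e^{-\ell^2p^2/2}$ is bounded and tends strongly to zero as $\ell\to0$, so $\|D^{-1/2}J_r\|_{\rm HS}\to0$. Choosing $\ell$ small, independently of $N$, gives $A_N\ge\frac12\mathcal D-C$.

The trial state $u^{\otimes N}$ shows that $E_B\le Ne_{\rm GP}$. Thus

$$
K\ge\tfrac12\mathcal D-C. \tag{A5}
$$

Because $e_a\ge ca$, we have $\operatorname{Tr}e^{-\beta\mathcal D}\le e^{\pi^2/(6c\beta)}$. Taking $\beta=E^{-1/2}$ and using the min-max principle gives the counting bound in Proposition 1(ii). Together with $\operatorname{Tr}e^{-K/T}\ge1$, the same estimate bounds the thermal expectation of $K$ uniformly in $N$.

**Convergence.** Identify the $N$-boson space with the sector $\mathcal N\le N$ of the Fock space over $u^\perp$. Let $X$ be the form domain of $\mathcal D$, which is compactly embedded in Fock space. With $J=Qu^2Q$, define

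$$
A_\infty=\mathcal D+\lambda\sum_{ab}J_{ab}\Big[b_a^\dagger b_b+\tfrac12\big(b_a^\dagger b_b^\dagger+b_ab_b\big)\Big].
$$

Restrict to $\mathcal N\le M$ and expand (A2) in $P$ and $Q$. The terms with two factors $Q$ reproduce $A_\infty-\mathcal D$, up to factors $1+O(M/N)$. On this subspace,

$$
\sum_{j\ne k}Q_jQ_k(D_j+D_k+1)\le CM\mathcal D,\qquad\sum_{j\ne k}Q_jP_k(D_j+1)\le CN\mathcal D.
$$

By Cauchy-Schwarz, the terms with three and four factors $Q$ are therefore $O(\sqrt{M/N})$ and $O(M/N)$ as forms on $X$. So $A_N\to A_\infty$ in form norm on each such subspace, and $A_\infty\ge\frac12\mathcal D-C$.

Let $R_N=(A_N+C+1)^{-1}$, extended by zero, and define $R_\infty$ likewise. Suppose $F_N\to F$ weakly. Then $R_NF_N$ is bounded in $X$, so along a subsequence it converges weakly in $X$ and strongly in Fock space.

Test the resolvent equation against a vector in $X$ with $\mathcal N\le M$. Only the sectors $\mathcal N\le M+2$ contribute, so the limit is $R_\infty F$. Since $R_\infty$ is compact and $F_N$ was arbitrary, $\|R_N-R_\infty\|\to0$. The eigenvalues therefore converge with multiplicity.

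Finally we use Theorem 2 of Ref. [17]. It concerns a bosonic quadratic Hamiltonian with one-body part $\mathsf h>0$ and symmetric pairing part $\mathsf k$. The hypotheses are that $\mathsf h^{-1/2}\mathsf k\mathsf h^{-1/2}$ is Hilbert-Schmidt with operator norm below one, and that $\mathsf k\mathsf h^{-1/2}$ is Hilbert-Schmidt. The Hamiltonian is then unitarily equivalent to free bosons plus a constant, and has a unique ground state.

For $\mathsf h=D+\lambda J$ and $\mathsf k=\lambda J$, the hypotheses follow from (A1), $D\ge\gamma$ and $0\le J\le C$. This proves Proposition 1(ii).

## Appendix B: Impurity-bath coupling and spectral clusters

Put $b(y)=\sum_{a\ge1}f_a(y)b_a$. For each fixed $y$,

$$
g_{BI}\sum_j\delta(x_j-y)-\eta U(y)=g_{BI}\Big[u(y)^2(1-\mathcal N)+u(y)\big(b_0^\dagger b(y)+\text{h.c.}\big)+b(y)^\dagger b(y)\Big].
$$

By (A1), $b(y)^\dagger b(y)\le G\mathcal D$. Since $b_0^\dagger b_0\le N$ and $g_{BI}=O(1/N)$, the right side lies between $\pm CN^{-1/2}(\mathcal D+1)$, uniformly in $y$. With (A5), this proves Proposition 1(i). It also gives the estimate on the bath density used in Sec. V.

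For part (iii), the min-max principle places the eigenvalues of $H$ within factors $1\pm\kappa$ of those of $L$. Choose $\rho<1/2$ smaller than one third of the distance from $s$ to the other limiting levels. For large $N$, each operator has exactly $d_s$ eigenvalues within $\rho/2$ of $s$, and no others within $2\rho$.

Since $\|L^{-1/2}WL^{-1/2}\|\le\kappa$ and $L\ge1$,

$$
\|H^{-1}-L^{-1}\|\le\frac{\kappa}{1-\kappa}.
$$

Write $\Pi_s$ and $\Pi_s^0$ as Riesz integrals for $H^{-1}$ and $L^{-1}$, along the circle whose diameter has endpoints $1/(s\pm\rho)$. The resolvent identity gives $\|\Pi_s-\Pi_s^0\|\le C_s\kappa$.

## Appendix C: Countability of the resonant couplings

First we show that $U(0)<\mu$ and $U''(0)<0$. Equation (1) gives $u''(0)=2[U(0)-\mu]u(0)$, and this is nonpositive because $u$ is maximal at the origin. If it vanished, the same equation would give $u''(x)=u(0)x^2+O(x^4)$, contradicting the monotonicity of $u$.

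The eigenvalues $\epsilon_k(\eta)$ are real analytic on $\mathbb R$, because they are simple and $U$ is bounded [18]. For $\eta<0$, rescale $y=|\eta|^{-1/4}z$. The operator $|\eta|^{-1/2}[h-\eta U(0)]$ has kinetic term $p_z^2/2m$. As $\eta\to-\infty$, its potential tends locally uniformly to $|U''(0)|z^2/2$, and it is at least $c\min(z^2,|\eta|^{1/2})$ with $c$ independent of $\eta$. The min-max principle gives

$$
\epsilon_k=\eta U(0)+(k+\tfrac12)\sqrt{|\eta U''(0)|/m}+o(\sqrt{|\eta|}). \tag{C1}
$$

Fix two configurations $\{k_i\}$ and $\{l_i\}$, and a nonzero difference $B-B'$. The function

$$
F(\eta)=\sum_i\big[\epsilon_{k_i}(\eta)-\epsilon_{l_i}(\eta)\big]-(B-B')
$$

is analytic. Suppose it vanished identically. At $\eta=0$ this would give $\sum_i(k_i-l_i)=B-B'\neq0$. Then (C1) would imply $|F|\to\infty$ as $\eta\to-\infty$, a contradiction.

Each $F$ therefore has countably many zeros, and there are countably many such functions.

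## Appendix D: High-energy tail of the initial state

**Lemma.** If $\eta\ne0$, then $c_k=\langle\psi_k,\phi_0\rangle$ satisfies $|c_k|\ge e^{-C\sqrt k}$ for infinitely many $k$.

*Proof.* The function $v=\sqrt\lambda\,u$ satisfies $U=v^2$ and

$$
v''=2v^3+fv,\qquad f(y)=y^2-2\mu. \tag{D1}
$$

*Step 1: $v$ has a complex singularity.* Suppose $v$ is holomorphic near a closed disc of radius $r$ and center $y_1$. Let $d(y)$ be the distance to the boundary, and let $y_*$ maximize $d|v|$. Within distance $d(y_*)/2$ of $y_*$ we have $|v|\le2|v(y_*)|$. Cauchy's estimate gives $|v''(y_*)|\le16|v(y_*)|/d(y_*)^2$. Inserting this into (D1) and using maximality,

$$
|v(y_1)|^2\le8/r^2+\tfrac12\max|f|. \tag{D2}
$$

If $v$ were entire, (D2) would bound it by $C(1+|y|)$. It would then be a polynomial, which is impossible for a nonzero square-integrable function. Its Taylor series at the origin therefore has a finite radius of convergence, with a singular point $y_0\ne0$ on the boundary circle.

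*Step 2: the form of the singularity.* Approach $y_0$ along the radius and put $z=y-y_0$. Equation (D2) gives $v=O(|z|^{-1})$. By (D1),

$$
(v'^2-v^4-fv^2)'=-2yv^2=O(|z|^{-2}),
$$

so $v'^2=v^4+O(|z|^{-2})$.

The quantities $|zv|$ and $|z^2v'|$ cannot both be small near $y_0$. Otherwise the rescaled function $\zeta\mapsto|z|\,v(y+|z|\zeta)$ would solve an equation of the form (D1) with small data and a small linear coefficient. The local existence theorem would continue it to $|\zeta|<2$, and hence past $y_0$.

These two facts imply $|zv|\ge c$. Therefore $[(1/v)']^2=1+O(|z|^2)$ and $1/v\to0$. Integration gives

$$
v=\pm z^{-1}+O(|z|),\qquad v'=\mp z^{-2}+O(1).
$$

Write $O_*(z^\beta)$ for a function whose $i$th derivative is $O(|z|^{\beta-i})$ on the radius, for every $i\ge0$. Repeated differentiation of (D1) gives $v=\pm z^{-1}+O_*(z)$, and so

$$
U=z^{-2}+O_*(1).
$$

*Step 3: the functions $h^j\phi_0$ become arbitrarily singular.* As a differential operator, $h$ maps $O_*(z^\beta)$ into $O_*(z^{\beta-2})$, and

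$$
hz^\beta=a(\beta)z^{\beta-2}+O_*(z^\beta),\qquad a(\beta)=\eta-\frac{\beta(\beta-1)}{2m}.
$$

The Gaussian satisfies $\phi_0=\phi_0(y_0)(1-my_0z)+O_*(z^2)$, and both displayed coefficients are nonzero. Hence

$$
\frac{h^j\phi_0}{\phi_0(y_0)}=z^{-2j}\prod_{i=0}^{j-1}a(-2i)-my_0\,z^{1-2j}\prod_{i=0}^{j-1}a(1-2i)+O(|z|^{2-2j}).
$$

The first product can vanish only if $2m\eta=l(l+1)$ with $l\ge0$ even. For $\eta\neq0$, the second can vanish only if the same relation holds with $l\ge1$ odd. These are the familiar exceptional strengths of a double pole [19], and the two conditions exclude each other. For every $j$ there is therefore a $C_j>0$ such that, near $y_0$,

$$
|h^j\phi_0|\ge C_j|z|^{1-2j}. \tag{D3}
$$

*Step 4: the eigenfunctions are singular only to a fixed order.* Each $\psi_k$ continues holomorphically to $|y|<|y_0|$. On the radius to $y_0$, it obeys $|\psi_k''|\le C(k+1+|z|^{-2})|\psi_k|$.

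Put $\xi=\sqrt{k+1}+|z|^{-1}$ and $F=\xi|\psi_k|+|\psi_k'|$. Then $|F'|\le C\xi F$ along the radius. At the origin $F$ is polynomially bounded in $k$, by normalization and the eigenvalue equation. Gronwall's inequality gives

$$
|\psi_k|\le Ce^{A\sqrt k}|z|^{-M},
$$

with $A$ and $M$ independent of $k$. On any smaller closed disc, the same argument applies with $|z|^{-1}$ replaced by a constant. It gives $|\psi_k|\le C'e^{A\sqrt k}$, where only $C'$ depends on the disc.

Suppose $|c_k|\le e^{-2A\sqrt k}$ for all large $k$. Then $\sum_kc_k\psi_k$ converges locally uniformly in $|y|<|y_0|$. It equals $\phi_0$ on the real diameter, and hence throughout the disc. Applying $h^j$ term by term,

$$
h^j\phi_0=\sum_k\epsilon_k^jc_k\psi_k=O(|z|^{-M})
$$

for every $j$. This contradicts (D3) once $2j-1>M$. ∎

**Several impurities.** Contract $\chi_0$ with products of $n-1$ eigenfunctions of $h$. The resulting one-body functions span the finite-dimensional space of orbitals occupied in $\chi_0$, which contains $\phi_0$. Thus $c_k$ is a fixed finite linear combination of amplitudes

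$$
\langle\psi_k\otimes\psi_{k_2}\otimes\dots\otimes\psi_{k_n},\chi_0\rangle.
$$

Each squared amplitude is at most $w_E$ for an energy $E=k+O(1)$. The Lemma therefore gives $w_E\ge e^{-C\sqrt E}$ along an unbounded sequence, for bosons and fermions alike.

## Appendix E: The Thomas-Fermi limit

In this appendix the constants are independent of $\lambda$. Equation (1) gives $\int x^2u^2\le2\mu$, hence $\int u^4\ge c\mu^{-1/2}$. It also gives $\mu\ge\lambda\int u^4$. So $\mu\to\infty$ as $\lambda\to\infty$.

**The profile.** Put $\zeta=U-\mu+y^2/2$. We claim that

$$
-|y|-2\le\zeta(y)\le y^2/2. \tag{E1}
$$

The upper bound is $U\le\mu$. For the lower bound, fix $y_1$ and set

$$
A^2=\mu-\tfrac12(|y_1|+1)^2-\pi^2/8.
$$

It suffices to show $U(y_1)\ge A^2$, so we may assume $A^2>0$. Compare $v=\sqrt U$ with $\varphi=A\cos[\pi(y-y_1)/2]$ on $|y-y_1|\le1$. If $\varphi/v$ had a maximum above one, then $v''/v\ge\varphi''/\varphi=-\pi^2/4$ at that point. Equation (D1) would give $v^2\ge A^2\ge\varphi^2$ there, a contradiction.

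By (E1), $v/\sqrt\mu\to1$ locally uniformly and $\zeta$ is locally bounded. The equation $v''=2\zeta v$ then shows that $\zeta\to0$ as a distribution.

**The effective Hamiltonian.** We have

$$
h-\eta\mu=h_\infty+\eta\zeta,\qquad h_\infty=\frac{p^2}{2m}+\frac{m\nu^2y^2}{2}.
$$

For $F\in L^2$, the functions $(h-\eta\mu-i)^{-1}F$ are bounded in $L^2$ and locally in $H^2$. Subsequences converge locally uniformly, and each limit $\psi\in L^2$ solves $(h_\infty-i)\psi=F$.

The operator $h_\infty$ is essentially self-adjoint on $C_c^\infty$ for every real $\nu^2$ [20], so this limit is unique. The resolvents thus converge weakly to that of a self-adjoint operator, and hence strongly. The propagators and their tensor powers converge strongly as well.

**The contrast.** Write $\chi_0\propto\mathcal P(\mathbf y)e^{-m|\mathbf y|^2/2}$, where $\mathcal P=1$ for bosons and $\mathcal P$ is the Vandermonde determinant for fermions. In both cases $\mathcal P$ is harmonic and homogeneous, with $\deg\mathcal P+n/2=\theta$. Substitution shows that the evolution under $\sum_ih_\infty(y_i)$ is

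$$
\mathcal P(\mathbf y)\,\xi^{-\theta}e^{im\dot\xi|\mathbf y|^2/(2\xi)},\qquad\xi(t)=\cos\nu t+\frac{i\sin\nu t}{\nu}.
$$

By homogeneity, its normalized overlap with $\chi_0$ is

$$
\Big[\frac{\xi-i\dot\xi}{2}\Big]^{-\theta}=\Big[\cos\nu t+\frac i2\Big(\nu+\frac1\nu\Big)\sin\nu t\Big]^{-\theta}.
$$

This proves Eq. (3).

For $\eta\ge m$ the overlap tends to zero as $t\to\infty$. By Wiener's theorem, the limiting spectral measure has no atoms. The spectral measures of $H_{\rm eff}-n\eta\mu$ in the state $\chi_0$ converge weakly to it, so their largest atom, $\max_Ew_E$, tends to zero.

For $\eta<m$, (E1) bounds the potential of $h-\eta\mu$ below by $cy^2-C$. The compactness argument of Appendix A then gives norm resolvent convergence, so the eigenfunctions converge. The limiting ground state is proportional to $\mathcal Pe^{-m\nu|\mathbf y|^2/2}$, which gives $Z\to[2\sqrt\nu/(1+\nu)]^{2\theta}$.

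For $n=1$ the probabilities $p_k$ converge individually and their limits sum to one. Hence $\sum_kp_k^2$ converges to the time average of Eq. (3),

$$
\frac1\pi\int_0^\pi\frac{d\varphi}{\sqrt{\cos^2\varphi+\frac14(\nu+1/\nu)^2\sin^2\varphi}}.
$$

Gauss's formula for the arithmetic-geometric mean turns this into Eq. (5).
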